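\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Logspace normal forms]{On logspace normal forms for metabelian, polycyclic and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logspace normal form; logspace embeddable; metabelian group; polycyclic group; linear group; canonical form}
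\subjclass[2020]{20F10; 20F16; 68Q15}

\begin{abstract}
We prove that all finitely generated metabelian groups, and all finitely generated virtually solvable groups of matrices over a number field, have normal forms computable in logspace. The second class contains the polycyclic groups. We then construct a finitely generated subgroup of $F_2\times F_2$ which has a logspace normal form if and only if every finitely generated linear group has one, if and only if every logspace embeddable group has one, if and only if every logspace complete invariant can be replaced by a logspace canonical form. This subgroup has no polynomial time normal form unless $\mathsf{NP}=\mathsf{UP}$ and the polynomial hierarchy collapses.
\end{abstract}
\maketitle

\section{Introduction}

To compute in a finitely generated group one wants a preferred word for each element, and a cheap way to find it. Elder, Elston and Ostheimer \cite{EEO} began the study of the groups in which this can be done in logarithmic space. In this article we show that two large classes of solvable groups have this property, and that for linear groups in general the question is equivalent to a problem in complexity theory.

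\begin{defn}[\cite{EEO}]
Let $G$ have finite symmetric generating set $X$, and write $\overline w$ for the element represented by $w\in X^*$. A {\em normal form function} is a map $\nu:X^*\to X^*$ such that $\overline{\nu(w)}=\overline w$ and $\nu(w)$ depends only on $\overline w$. If some such $\nu$ is computable in logspace, then $G$ has a {\em logspace normal form}. A finitely generated subgroup of such a group is {\em logspace embeddable}.
\end{defn}

\begin{defn}[\cite{BG,FG}]
A {\em canonical form} for a function $f$ on words is a function $\kappa$ such that $f(\kappa(x))=f(x)$ and $\kappa(x)$ depends only on $f(x)$. A {\em complete invariant} for $G$ is a function $I$ on $X^*$ such that $I(u)=I(v)$ exactly when $\overline u=\overline v$.
\end{defn}

Thus a normal form function is a canonical form for a complete invariant. For example, let $G=\Z^2\rtimes\Z$, with $\Z$ acting by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The three integer coordinates of an element, written in binary, form a logspace complete invariant. But the usual polycyclic normal form can be exponentially longer than the input, so no logspace machine can print it. The difficulty is to get from the invariant back to a {\em short} word.

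Finitely generated linear groups have logspace word problem \cite{LZ,Simon}, but much less is known about their normal forms. It is shown in \cite{EEO} that the groups with logspace normal form include the solvable Baumslag--Solitar groups and are closed under wreath products, and that nilpotent groups and free metabelian groups are logspace embeddable. Macdonald, Myasnikov, Nikolaev and Vassileva \cite{MMNV} gave logspace normal forms for all finitely generated nilpotent groups, and Myasnikov and Wei{\ss} \cite{MW} placed the computation of Mal'cev coordinates in $\mathsf{TC}^0$. Beyond solvable groups there are results for right-angled Artin and Coxeter groups \cite{DKL}, graph products \cite{DK} and generalized Baumslag--Solitar groups \cite{Weiss}. Three questions left open in \cite{EEO} are whether all linear groups have logspace normal forms, whether all logspace embeddable groups do, and whether some group with polynomial time word problem does not.

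After collecting some tools in Section \ref{sec:basic}, we prove in Section \ref{sec:meta} that every finitely generated metabelian group has a logspace normal form (Theorem \ref{thm:meta}). In Section \ref{sec:solv} we prove the same for every finitely generated virtually solvable linear group over a number field (Theorem \ref{thm:solv}), and so for all polycyclic groups. Theorem \ref{thm:solv} contains the known existence results for both nilpotent and solvable Baumslag--Solitar groups. In Section \ref{sec:embed} we show that each of the first two questions above has a positive answer if and only if every logspace function has a logspace canonical form, and that a single subgroup of $F_2\times F_2$ decides the matter (Theorem \ref{thm:univ}). In particular, if $\mathsf{NP}\ne\mathsf{UP}$, or if the polynomial hierarchy is infinite, then this subgroup is a counterexample to the first two questions and an example for the third.

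The negative result is conditional, and an unconditional one would separate $\mathsf L$ from $\mathsf{NP}$. We do not settle the case of arbitrary solvable linear groups over fields with transcendental elements. Throughout, the group is fixed, and the normal forms are not claimed to be geodesic.

\section{Arithmetic and complete invariants}\label{sec:basic}

We use the following facts from \cite[Sections 2 and 4]{EEO}. Logspace functions are closed under composition and have output of polynomial length. Free reduction is computable in logspace. Having a logspace normal form does not depend on the generating set, and passes to finite index subgroups and supergroups.

Iterated addition, iterated multiplication, division and Chinese remaindering of binary integers are computable in logspace \cite{CDL,HAB}. Unless stated otherwise, polynomials are written densely with binary coefficients, and fractions need not be in lowest terms. We write $\poly(n)$ for a quantity bounded by a fixed polynomial in $n$.

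\begin{lem}\label{lem:arith}
Fix $d$ and $m$. Over $\Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ we can compute in logspace:
\begin{enumerate}
\item the product of a list of $m\times m$ matrices;
\item the determinant, the adjugate and the $j$th power, with $j$ in unary, of a square matrix $B$ of any size whose entries vanish at distance more than $m$ from the diagonal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Clearing denominators and substituting suitable powers of $2$ for the variables reduces this to integer matrices. Their product modulo a prime of logarithmic length is found in one scan, and Chinese remaindering recovers the product.

(2) Expand the determinant row by row, recording only which columns within distance $m$ of the current row have been used. This expresses it as an entry of a product of matrices of fixed size. The cofactors are treated in the same way. Finally, with a new variable $u$, the matrix $B^j$ is the coefficient of $u^j$ in $\adj(I-uB)\sum_{i\le j}(1-\det(I-uB))^i$.
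\end{proof}

\begin{lem}\label{lem:inv}
Every finitely generated linear group has a logspace complete invariant.
\end{lem}
\begin{proof}
By restriction of scalars we may assume that the matrices are over the fraction field of $A=\Z[x_1,\dots,x_d]$ or $A=\mathbb F_p[x_1,\dots,x_d]$. Let $\Delta$ be a common denominator for the generators. Put $I(w)=(j,\Delta^j\overline w)$, where $j\geq0$ is least such that $\Delta^j\overline w$ has entries in $A$. Lemma \ref{lem:arith} computes $\Delta^{|w|}\overline w$, so it remains to divide by powers of $\Delta$. A substitution $x_i\mapsto x^{K^i}$, with $K$ larger than all degrees, reduces this to one variable. There we find the only possible quotient by a truncated geometric series, and we check it by multiplying out in $A$.
\end{proof}

\begin{lem}\label{lem:decode}
Let $I$ be a logspace complete invariant for $G$. Suppose that a logspace function $\Gamma$ has the property that $\Gamma(I(w),1^n)$ is a word representing $\overline w$ whenever $n\ge|w|$. Then $G$ has a logspace normal form.
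\end{lem}
\begin{proof}
We may assume that $\Gamma$ is total, by stopping it when it exceeds its time or space bound. Output $\Gamma(I(w),1^n)$ for the least $n$ such that this is a word with invariant $I(w)$. This $n$ is at most $|w|$ and depends only on $\overline w$.
\end{proof}

\section{Metabelian groups}\label{sec:meta}

Let $R=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$ and $R_\Q=R\otimes\Q$, and for an ideal $J$ of $R$ put $J_\Q=JR_\Q$. The {\em degree} of $p\in R_\Q$ is the largest absolute value of an exponent in $p$, and the {\em norm} $\|p\|$ is the sum of the absolute values of its coefficients. A word in a metabelian group gives polynomials with coefficients in {\em unary}, and we must return such polynomials. Division with remainder does not do this, since it can increase norms exponentially. We first repair division for certain special ideals, and then pass to all modules by a flatness argument.

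\begin{defn}\label{def:tri}
Choose any basis $x_1,\dots,x_d$ of the group of monomials, and integers $e,c\ge0$ with $e+c\le d$. For $1\le i\le c$ let
\[
f_i=\sum_{j=0}^{k_i}a_{ij}\,\mu_{ij}\,x_{e+i}^{\,j},
\]
where $k_i\ge1$, the $\mu_{ij}$ are Laurent monomials in $x_1,\dots,x_{e+i-1}$, and $a_{i0},\dots,a_{ik_i}$ are integers with greatest common divisor $1$ and $a_{i0}a_{ik_i}\neq0$. We call $(f_1,\dots,f_c)$ a {\em triangular ideal}. We also call $(\ell,f_1,\dots,f_c)$ triangular if $\ell$ is a prime dividing no $a_{i0}a_{ik_i}$.
\end{defn}

\begin{lem}\label{lem:prime}
For every prime ideal $\fp$ of $R$ there is a triangular ideal $J$ such that the module $R/\fp$ embeds in $R/J$.
\end{lem}
\begin{proof}
We follow the proof of Noether normalization. Suppose that $\fp\cap\Z=0$. If $\fp\ne0$, take a nonzero $f\in\fp$ and divide it by the greatest common divisor of its coefficients. Change basis so that the monomials of $f$ have distinct $x_d$-exponents, and multiply by a power of $x_d$ so that the least of these is $0$. Since $f$ is not a unit, it now has the required form. Repeat with $\fp\cap\Z[x_1^{\pm1},\dots,x_{d-1}^{\pm1}]$, and continue until $\fp$ meets $S=\Z[x_1^{\pm1},\dots,x_e^{\pm1}]$ trivially. If $\fp\cap\Z=\ell\Z$, do the same using polynomials whose nonzero coefficients are prime to $\ell$, stop when $\fp\cap S=\ell S$, and include $\ell$ as a generator.

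We obtain a triangular $J\subseteq\fp$. After inverting $S\setminus\fp$, the ring $R/J$ is finite dimensional over a field. Hence $\fp$ is minimal over $J$, so it is an associated prime of $R/J$.
\end{proof}

\begin{lem}\label{lem:left}
Let $f=\sum_{j=0}^ka_j\mu_jx^j$ be one of the polynomials in Definition \ref{def:tri}. Let $F$ be the matrix of multiplication by $f$, from polynomials with $x$-exponents in $[-n,n]$ to those with $x$-exponents in $[-n,n+k]$. From $1^n$ we can compute in logspace matrices $E$ and $D$ with $EF=DF=I$, whose entries are Laurent polynomials in the variables preceding $x$, such that $E$ has integer coefficients, and $D$ has rational coefficients and entries of norm $\poly(n)$.
\end{lem}
\begin{proof}
Put $L=2n+1$ and number the rows of $F$ from $0$. For $0\le j\le k$ let $F_j=P_jF$ consist of rows $j,\dots,j+L-1$, and let $\Delta_j=\det F_j$. Then $\Delta_k=(a_k\mu_k)^L$. For each prime $\ell$ dividing $a_k$, let $j$ be largest with $\ell\nmid a_j$. Modulo $\ell$ the matrix $F_j$ is triangular, so $\Delta_j\equiv(a_j\mu_j)^L$ is a unit. The Chinese remainder theorem therefore gives an explicit combination $g$ of the $\Delta_j$ which is $1$ modulo every such $\ell$. With $m=|a_k|L$, the last term in
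\[
1=g\sum_{i<m}(1-g)^i+(1-g)^m
\]
is a multiple of $\Delta_k$. This gives $1=\sum_j u_j\Delta_j$ with $u_j\in R$, and we put $E=\sum_j u_j\adj(F_j)P_j$.

Now give the variables preceding $x$ complex values of modulus $1$. Then $f$ is a product of $k$ factors $x-\zeta$ and a constant of modulus at least $1$. Every coefficient of a polynomial $h$ is at most $\|(x-\zeta)h\|$ in modulus: solve for the coefficients from the top if $|\zeta|\le1$, and from the bottom otherwise. Hence $\|h\|\le(L+k)^k\|fh\|$ on the domain of $F$. So the least singular value of $F$ is at least $1/\poly(n)$, uniformly on the unit torus. The largest is at most the constant $K=\sum_j|a_j|$.

Let $F^*$ be the transpose of $F$ with all variables inverted, and let $B=I-F^*F/K^2$. On the torus $B$ has operator norm at most $1-1/\poly(n)$. Put
\[
D=K^{-2}\sum_{j<m'}B^jF^*+B^{m'}E .
\]
Then $DF=(I-B^{m'})+B^{m'}=I$. The entries of $E$ have norm at most $2^{\poly(n)}$, so for a suitable $m'=\poly(n)$ the operator norm of $B^{m'}E$ on the torus is at most $1$. The entries of $D$ then have polynomial degree and are polynomially bounded on the torus, so they have polynomial norm. Both $E$ and $D$ are computed by Lemma \ref{lem:arith}.
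\end{proof}

We let $E$ and $D$ act on polynomials linearly over all the variables other than $x$. Applying $E$ shows that $f_i$ is a nonzero divisor modulo the generators preceding it. So the generators of a triangular ideal form a regular sequence, and each initial segment generates a triangular ideal.

\begin{lem}\label{lem:tri}
Let $J$ be triangular. Given $p\in R$ in unary, we can compute in logspace, and in unary, an element $p'\in R$ depending only on $p+J$, together with coefficients expressing $p-p'$ as an $R$-linear combination of the generators of $J$.
\end{lem}
\begin{proof}
{\em Division.} Put $a=\prod_i a_{i0}a_{ik_i}$. Over $\Z[1/a]$ the extreme coefficients of each $f_i$ are units. Dividing by $f_c,\dots,f_1$ in turn gives
\[
p=r+\sum_i f_iQ_i,
\]
where the exponents of $x_{e+i}$ in $r$ lie in $[0,k_i)$. Such a remainder $r$ is unique, and it depends only on $p$ modulo the $f_i$. Each division takes logspace, since the remainder comes from powers of a companion matrix and the quotient is then found by applying $E$. The same applies to $p\in R_\Q$, and all degrees are polynomial in the degree of $p$. For $p\in R$ we write $r$ over the least possible power of $a$, so that its encoding is unique.

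If $J$ has a prime generator $\ell$, reduce the coefficients of $r$ and the $Q_i$ to $\{0,\dots,\ell-1\}$. The reduced $r$ depends only on $p+J$, because remainders are also unique over $\mathbb F_\ell$. The error is a multiple of $\ell$ of polynomial norm, and we are done. So let $J=(f_1,\dots,f_c)$.

{\em Two projections.} Given $n$, choose $n_c,\dots,n_1$ in this order, each polynomial in $n$ and large enough for the operators below to be defined. Let $E_i,D_i$ be given by Lemma \ref{lem:left} for $f_i$ and $n_i$, and put
\[
\rho_n=(1-f_1E_1)\cdots(1-f_cE_c),\qquad \sigma_n=(1-f_1D_1)\cdots(1-f_cD_c).
\]
For $p\in R_\Q$ of degree at most $n$ we have:
\begin{itemize}
\item[(a)] $p-\rho_np$ and $p-\sigma_np$ lie in $J_\Q$, and $p-\rho_np\in J$ if $p\in R$;
\item[(b)] $\|\sigma_np\|\le\poly(n)\|p\|$;
\item[(c)] $\rho_np=\sigma_np=0$ if $p\in J_\Q$.
\end{itemize}
The first two are clear. For (c), write $p=\sum f_iQ_i$ by division. The operator $1-f_cE_c$ kills $f_cQ_c$ and commutes with multiplication by $f_i$ for $i<c$. The next operator removes the term in $f_{c-1}$, and so on. The same holds for $\sigma_n$. By (a) and (c), $J_\Q\cap R=J$.

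{\em Shortening.} For $p\in R$ in binary, of degree at most $n$, write $p-\sigma_np=\sum f_iQ_i$ by division. Rounding coefficientwise, put
\[
S_n(p)=p-\sum_i f_i\lfloor Q_i\rfloor=\sigma_np+\sum_i f_i\,(Q_i-\lfloor Q_i\rfloor).
\]
This lies in $p+J$. If $p\equiv\tilde p\pmod{J_\Q}$ for some $\tilde p\in R_\Q$ of degree at most $n$, then (b) and (c) give
\begin{equation}\label{eq:short}
\|S_n(p)\|\le\poly(n)(1+\|\tilde p\|).
\end{equation}

{\em The representative.} Let $r$ be the remainder of the input $p$. Let $n'\ge n$ be a fixed polynomial in $n$ bounding the degrees of the values of $\rho_n$. If $n$ is at least $\|p\|$ and the degrees of $p$ and $r$, then $\rho_nr=\rho_np$ lies in $R$, and \eqref{eq:short} gives $\|S_{n'}(\rho_nr)\|\le P(n)$ for a fixed polynomial $P$. Define $p'=S_{n'}(\rho_nr)$ for the {\em least} $n\ge\deg r$ such that $\rho_nr\in R$ and this inequality holds. Then $p'$ depends only on $r$, its degree and norm are polynomial in the input length, and $p-p'\in J_\Q\cap R=J$.

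{\em The coefficients.} We show by induction on $c$ that any $b\in J$ given in unary can be expressed in the generators, in unary and in logspace. The case $c=0$ is trivial. Let $J'=(f_1,\dots,f_{c-1})$, and write $b=\sum f_iQ_i$ by division. With a large enough polynomial parameter in Lemma \ref{lem:left},
\[
E_cb\equiv Q_c\equiv D_cb\pmod{J'_\Q}.
\]
Here $E_cb\in R$, and $D_cb$ has polynomial norm. By \eqref{eq:short}, shortening $E_cb$ with respect to $J'$ gives $q\in R$ of polynomial norm, and $b-f_cq\in J'_\Q\cap R=J'$. Now apply the induction hypothesis.
\end{proof}

The descending induction in the next proof is the standard argument that a big Cohen--Macaulay module over a regular ring is flat; see \cite{HH}.

\begin{prop}\label{prop:module}
Let $\pi:R^k\to M$ be a surjection of $R$-modules. There is a logspace function $\kappa:R^k\to R^k$, with input and output in unary, such that $\pi\kappa(p)=\pi(p)$ and $\kappa(p)$ depends only on $\pi(p)$.
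\end{prop}
\begin{proof}
Let $W=R^k$, and call a function on $W$ {\em invariant} if it is constant on the fibres of $\pi$. Let $\Pi$ be the $R$-module of all functions $W\to R$. Let $\Pi_0$ be the submodule of invariant functions, $\cA$ the submodule of functions computable in logspace in unary, and $\cA_0=\cA\cap\Pi_0$. Define $Z$ by the exact sequence
\[
0\to\cA/\cA_0\to\Pi/\Pi_0\to Z\to0 .
\]
The module $\Pi/\Pi_0$ is a direct product of copies of $R$. Since $R$ is Noetherian it is flat, and for a finitely generated module $Q$ the module $Q\otimes\Pi/\Pi_0$ consists of the functions $W\to Q$ modulo the invariant ones. Thus $\Tor_1(Q,Z)=0$ if and only if
\begin{itemize}
\item[$(*)$] every element of $Q\otimes\cA$ that defines an invariant function $W\to Q$ lies in the image of $Q\otimes\cA_0$.
\end{itemize}
Suppose that $J$ is triangular and $h\in\cA$ is invariant modulo $J$. Applying Lemma \ref{lem:tri} to the values of $h$ shows that $h\in\cA_0+J\cA$. So $(*)$ holds for $Q=R/J$, and $\Tor_1(R/J,Z)=0$.

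If $f$ is the last generator of $J$ and $J'$ is generated by the others, then
\[
0\to R/J'\xrightarrow{f}R/J'\to R/J\to0
\]
is exact. By induction on the number of generators, $\Tor_i(R/J,Z)=0$ for all $i\ge1$ and all triangular $J$.

We claim that $\Tor_i(Q,Z)=0$ for all $i\ge1$ and all finitely generated $Q$. This holds for $i>d+1$, since $R$ has global dimension $d+1$. Suppose it holds for $i+1$. For a prime $\fp$, Lemma \ref{lem:prime} then shows that $\Tor_i(R/\fp,Z)$ embeds in some $\Tor_i(R/J,Z)=0$. Every $Q$ has a finite filtration with factors $R/\fp$, so the claim holds for $i$.

In particular $(*)$ holds for $Q=M$. Let $e_j$ be the standard basis of $R^k$, and let $p_j\in\cA$ be the coordinate functions. The element $\sum_j\pi(e_j)\otimes p_j$ defines the invariant function $\pi$. So it equals $\sum_j\pi(e_j)\otimes\kappa_j$ for some $\kappa_j\in\cA_0$, and we take $\kappa=(\kappa_1,\dots,\kappa_k)$.
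\end{proof}

\begin{thm}\label{thm:meta}
Every finitely generated virtually metabelian group has a logspace normal form.
\end{thm}
\begin{proof}
Passing to finite index, we may assume that $G$ has an abelian normal subgroup $M$ with $G/M\cong\Z^d$. Since $\Z^d$ is finitely presented, $M$ is a finitely generated $R$-module. Generate $G$ by lifts $t_1,\dots,t_d$ of a basis of $\Z^d$ and by module generators $m_1,\dots,m_k$ of $M$, which include all $[t_i^{\pm1},t_j^{\pm1}]$. For $v\in\Z^d$ put $\tau(v)=t_1^{v_1}\cdots t_d^{v_d}$.

Let $w=w_1\cdots w_n$, and let $v(i)$ be the image in $\Z^d$ of its prefix of length $i$. Then
\[
\overline w=\Big(\prod_{i=1}^n\tau(v(i-1))\,w_i\,\tau(v(i))^{-1}\Big)\tau(v(n)).
\]
If $w_i=m_j^{\pm1}$, the $i$th factor is a conjugate of $w_i$. If $w_i=t_j^{\pm1}$, moving it left to its place shows that the factor is a product of at most $n$ conjugates of commutators. Only the exponent sums of the conjugators matter, and these can be listed with counters. So we can compute in unary a vector $p\in R^k$ representing $\overline w\,\tau(v(n))^{-1}\in M$.

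Apply Proposition \ref{prop:module}. For each term $\lambda x^ue_j$ of $\kappa(p)$, in a fixed order, output $\tau(u)m_j^\lambda\tau(u)^{-1}$. Then output $\tau(v(n))$.
\end{proof}

The derived length cannot be increased, since there are finitely presented solvable groups of derived length $3$ with undecidable word problem \cite{Khar}.

\section{Solvable linear groups over number fields}\label{sec:solv}

Our method here is to join $1$ to a given element by a short path in a locally compact group containing $G$, and then to round each point of the path to an element of $G$. The geometry is known: see Cornulier and Tessera \cite{CT1,CT2} for such embeddings, and for the use of contracted subgroups to find short paths. We need to carry it out in logspace.

By restriction of scalars, the Lie--Kolchin--Mal'cev theorem and passage to finite index, it suffices to treat a finitely generated group $G\le\GL_m(\Z[1/D])$ which is triangularizable over $\overline\Q$, and whose subgroup $N$ of unipotent elements has $G/N\cong\Z^r$. We generate $G$ by lifts $t_1,\dots,t_r$ of a basis of $\Z^r$ and finitely many elements of $N$.

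We recall some standard facts on nilpotent groups \cite{Hall,Segal}. The $\Q$-span $\fu$ of $\log N$ is a nilpotent Lie algebra, normalized by $G$. For a field $K\supseteq\Q$ put $U(K)=\exp(\fu\otimes K)$. Choose a finitely generated $\Lambda\le N$ whose logarithms span $\fu$, and a Mal'cev basis $b_1,\dots,b_h$ of $\Lambda$. Each element of $U(K)$ is uniquely $b_1^{z_1}\cdots b_h^{z_h}$ with $z_i\in K$, and these coordinates are polynomials in the matrix entries. Left multiplication by $b_i^z$ adds $z$ to $z_i$ and fixes the earlier coordinates. The elements with coordinates in $\Z_p$ form the closure $\Lambda_p$ of $\Lambda$, which is a compact open subgroup of $U(\Q_p)$.

Let $S$ consist of $\infty$ and the primes dividing $D$, with $\Q_\infty=\R$. Put $N_\infty=U(\R)$, and let $N_p=N\Lambda_p$ be the closure of $N$ in $U(\Q_p)$. The diagonal embedding makes $G$ a discrete subgroup of $\prod_{v\in S}\GL_m(\Q_v)$, normalizing $\mathbf N=\prod_{v\in S}N_v$.

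The eigenvalues of $\Ad G$ on $\fu\otimes\overline{\Q}_v$ are given by finitely many characters $\chi$ of $G/N$. Fix $a\in G$ outside the kernel of every nonzero homomorphism $\log|\chi|_v$ with $v\in S$. Write
\[
\fu\otimes\Q_v=\fu_v^-\oplus\fu_v^0\oplus\fu_v^+
\]
according as the eigenvalues of $\Ad a$ have absolute value less than, equal to or greater than $1$. This decomposition is defined over a number field $K_v\subset\Q_v$. Call an element of $\mathbf N$ {\em explicit} if its $v$-component has entries in $K_v$ for each $v$. We write these entries in a fixed $\Q$-basis of $K_v$, so that Lemma \ref{lem:arith} applies to them.

\begin{lem}\label{lem:path}
There is a compact set $C\subset\mathbf N$ with the following property. Given $1^n$ and the matrix of an element $g\in N$ of word length at most $n$, we can write $g$ in logspace as a product whose factors are $a^{\pm1}$ or explicit elements of $C$.
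\end{lem}
\begin{proof}
Fix $v$. It suffices to factor the element of $\mathbf N$ that is $g$ at $v$ and $1$ elsewhere. Let $\fe$ be the Lie algebra generated by $\fu_v^+$ and $\fu_v^-$. It is normalized by $\fu_v^0$, so it is an ideal. It is the smallest $a$-invariant ideal modulo which all eigenvalues of $a$ have absolute value $1$. This description is unchanged if $a$ is multiplied by an element of $N$, and every $G$-conjugate of $a$ has that form. So $\fe$ is $G$-invariant. By the choice of $a$, all eigenvalues of $G$ on $(\fu\otimes\Q_v)/\fe$ have absolute value $1$.

We first claim that $\log g$ modulo $\fe$ has norm $\poly(n)$ if $v=\infty$, and bounded norm otherwise. Collecting the $t_i$ writes $g$ as a product of $O(n^2)$ conjugates of elements of a fixed finite subset of $N$, by words of length $O(n)$. Such a word acts on the quotient by a product of triangular matrices with diagonal entries of absolute value $1$. Each entry of this product is a sum of $\poly(n)$ bounded terms. By the Campbell--Hausdorff formula and nilpotency, the same is true of each coordinate of $\log g$ modulo $\fe$. The claim follows, by the ultrametric inequality when $v$ is finite.

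Fix a linear section of the quotient map over $K_v$. Let $\xi$ be the lift of $\log g$ modulo $\fe$, and put $u_0=\exp\xi$, so that $gu_0^{-1}\in\exp\fe$. The $i$th lower central factor of $\fe$ has a basis of brackets $[\xi_1,\dots,\xi_i]$, with each $\xi_j$ in $\fu_v^+$ or $\fu_v^-$ and defined over $K_v$. Modulo the next term of the series, $\exp(z[\xi_1,\dots,\xi_i])$ is the group commutator of $\exp(z\xi_1),\exp\xi_2,\dots,\exp\xi_i$. Removing one lower central factor at a time, we obtain
\[
g=u_1\cdots u_k\,u_0,\qquad u_j\in\exp\fu_v^+\cup\exp\fu_v^-\quad(1\le j\le k).
\]
Here $k$ is a constant, and the entries of the $u_j$ are fixed polynomials over $K_v$ in the entries of $g$. In particular they have absolute value $2^{O(n)}$.

If $u_j\in\exp\fu_v^{\pm}$, write $u_j=a^{\pm l}u_j'a^{\mp l}$, where $l$ is a large constant multiple of $n+1$. By contraction $u_j'$ lies in a fixed compact set. For $v=p$ we have $\exp\fu_p^\pm\subseteq N_p$, since $N_p$ is open and normalized by $a$. Hence $u_j'$ and $u_0$ lie in $N_p$, and $u_0$ is bounded by the claim. For $v=\infty$, write $u_0=\exp(\xi/L)^L$, where $L$ is a fixed polynomial in $n$ bounding the norm of $\xi$.
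\end{proof}

\begin{lem}\label{lem:round}
There is a compact set $C'\subset\mathbf N$ such that, given an explicit $u\in\mathbf N$, we can compute in logspace a matrix $\gamma\in N$ with $\gamma^{-1}u\in C'$.
\end{lem}
\begin{proof}
We first show how, given $y_v\in K_v$ for $v\in S$, to find $z\in\Z[1/D]$ with $|z-y_\infty|\le2$ and $z-y_p\in\Z_p$ for all $p\mid D$. By weak approximation, fix $\eta\in K_v$ whose absolute value in $\overline\Q_v$ exceeds that of its images under all other embeddings of $K_v$. Then $\Tr(y_v\eta^l)/\Tr(\eta^l)$ tends to $y_v$ exponentially fast. Taking $l$ polynomial in the input length gives a rational $y_v'$ with $|y_v-y_v'|_v\le1$. For each $p$, compute $y_p''\in\Z[1/p]$ with $y_p'-y_p''\in\Z_p$. This only requires inverting an integer $B$ modulo $p^j$, which is done by $b\sum_{i<j}(1-bB)^i$, where $bB\equiv1\pmod p$. Now put $z=\sum_p y_p''+\lfloor y_\infty'-\sum_p y_p''\rfloor$.

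For $i=1,\dots,h$, choose $z_i$ in this way to approximate the $i$th coordinates of the components of $b_{i-1}^{-z_{i-1}}\cdots b_1^{-z_1}u$. Put $\gamma=b_1^{z_1}\cdots b_h^{z_h}$. Then $\gamma^{-1}u$ has coordinates in $[-2,2]$ at $\infty$ and in $\Z_p$ at $p$. These conditions define $C'$.

It remains to prove that $\gamma\in N$. For every prime $p$ we have $\gamma\in N\Lambda_p$. Indeed, if $p\mid D$ then $\gamma\in u_p\Lambda_p\subseteq N_p$, and otherwise $\gamma\in\Lambda_p$. So $\gamma$ is a product of an element of $N$ and powers $b_i^{y}$, with each $y$ rational and of denominator prime to $p$. In a nilpotent group, the elements having a power of exponent prime to $p$ in a given subgroup form a subgroup \cite{Hall}. Thus the subgroup $\{j:\gamma^j\in N\}$ of $\Z$ is not contained in $p\Z$ for any $p$, so it contains $1$.
\end{proof}

\begin{thm}\label{thm:solv}
Every finitely generated virtually solvable linear group over a number field has a logspace normal form.
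\end{thm}
\begin{proof}
We apply Lemma \ref{lem:decode}, taking as invariant the matrix $\overline w$ (encoded as in Lemma \ref{lem:inv}) and its image $(e_1,\dots,e_r)$ in $\Z^r$. Let $\tau=t_1^{e_1}\cdots t_r^{e_r}$. If $n\geq|w|$, then $g=\overline w\tau^{-1}\in N$ has length at most $2n$, and it suffices to compute a word for $g$ from its matrix and $1^n$.

Write $g=s_1\cdots s_k$ by Lemma \ref{lem:path}. By Lemma \ref{lem:arith} we can compute each partial product $s_1\cdots s_j$ in the form $a^{l}u$, with $u\in\mathbf N$ explicit. Round $u$ to $\gamma$ by Lemma \ref{lem:round}, and put $g_j=a^l\gamma\in G$, except that $g_0=1$ and $g_k=g$. Then $g_j^{-1}s_1\cdots s_j\in C'$ for all $j$, so $g_{j-1}^{-1}g_j$ lies in the compact set $C'(C\cup\{a^{\pm1}\})C'^{-1}$. This set contains only finitely many elements of $G$, and we store a word for each. For $j=1,\dots,k$, compute $g_{j-1}^{-1}g_j$ and output its stored word.
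\end{proof}

\begin{cor}
Every virtually polycyclic group has a logspace normal form.
\end{cor}
\begin{proof}
Such a group embeds in some $\GL_m(\Z)$, by the Auslander--Swan theorem \cite{Segal}.
\end{proof}

\section{Linear and logspace embeddable groups}\label{sec:embed}

Let $H=\langle Y\mid\mathcal R\rangle$ be a finite presentation, and let $F$ be the free group on $Y$. Following Mihailova \cite{Mih}, let $M(H)\le F\times F\le F_2\times F_2$ be generated by the pairs $(g,g)$ for $g\in Y$ and $(r,1)$ for $r\in\mathcal R$. A word in these generators representing $(u,v)$ records a proof that $u=v$ in $H$, and we call it a {\em certificate} for $u=v$. The relation between certificates and area is studied in \cite{OS}. We have
\[
(prq,pq)=(p,p)(r,1)(q,q),\qquad (u,w)=(u,v)(v,v)^{-1}(v,w).
\]
So any derivation whose steps can be listed in logspace gives a certificate in logspace.

A normal form for $M(H)$ turns any certificate for an equation into a canonical one. We shall construct $H$ so that certificates for a certain equation correspond to preimages of a given word under a universal function. The letters $\theta_e$ and $z$ below are used as in Boone's construction \cite{Boone}. Polynomial simulations of machines by groups go back to Sapir, Birget and Rips \cite{SBR}. We give a direct construction because both directions of the correspondence must be computable in logspace.

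Define a logspace function $U:\{0,1\}^*\to\{0,1\}^*$ as follows. On a code for $(e,x,1^n)$, run the transducer with code $e$ on $x$, for at most $n$ steps and with at most $\log_2n$ binary work cells. If it halts with output $y$, return a nonempty code for $(e,y)$. In all other cases return the empty word.

\begin{lem}\label{lem:U}
If $U$ has a logspace canonical form, then so does every logspace function. If $U$ has a polynomial time canonical form, then so does every polynomial time function.
\end{lem}
\begin{proof}
Let $f$ be computed in logspace by the transducer $e$. For a suitable polynomial $n$, the value of $U$ at $(e,x,1^{n(|x|)})$ is the code for $(e,f(x))$. Apply the canonical form to this triple and return the middle component. This is a canonical form for $f$.

If $f$ is computable in polynomial time, let $f'$ send the full record of the computation of $f$ on $x$ to $1f(x)$, and send all other words to $0$. Then $f'$ is a logspace function. By the previous argument it has a polynomial time canonical form, and this gives one for $f$.
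\end{proof}

Fix a deterministic Turing machine $V$ with one two-track tape, which moves its head at each step and never alters the upper track. Suppose it is started in state $q_0$ on the symbol $\lm$, with $\lm x\#y\rmk$ on the upper track and {\em anything} on the lower track. We require that it stays between the end markers, first blanks the lower track there, and then simulates the logspace computation of $U(x)$. It enters the state $q_+$, on $\lm$, if and only if $U(x)=y$, and it has no transitions from $q_+$. The simulation needs only logarithmically many nonblank lower cells, so if the lower track is initially blank, the configurations of $V$ can be listed in logspace.

Add a new state $q_*$. Let $\Sigma$ be the set of possible contents of a cell: two tape symbols and at most one state. Identify $\Sigma$ with $\Z/m\Z$, so that the blank cell without a state is $0$. We write $[\sigma]$ or $[\sigma,q]$ for an element of $\Sigma$, omitting a blank lower symbol. The {\em rules} are the following pairs of two-letter words, where $\sigma,\tau$ range over all pairs of tape symbols:
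\begin{itemize}
\item {\em guessing:} $[\square][\lm,q_*]\to[\lm,q_*][b]$, for $b\in\{0,1\}$;
\item {\em starting:} $[\lm,q_*][\tau]\to[\lm,q_0][\tau]$;
\item {\em computing:} the transitions of $V$, written on the cell that the head leaves and the cell that it enters;
\item {\em erasing:} $[\sigma,q_+][\tau]\to[\square][\tau,q_+]$.
\end{itemize}
Let $\omega_y$ be the configuration $[\lm,q_*]\#y\rmk$, and let $\omega_+$ be $[\square,q_+]$, both beginning at cell $0$.

\begin{defn}
The group $H$ has generators $t,s,\alpha,\beta,a,c,z$, and a generator $\theta_e$ for each rule $e$. Put $T=t^2$, $a_j=t^jat^{-j}$ and $[g,h]=ghg^{-1}h^{-1}$. For a finitely supported $\omega:\Z\to\Sigma$, put $X_\omega=\prod_ja_j^{\omega(j)}$, in increasing order of $j$ and with exponents in $[0,m)$, and put $C_\omega=X_\omega cX_\omega^{-1}$. We regard a two-letter word as occupying cells $0$ and $1$. The relations are:
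\begin{enumerate}
\item $sTs^{-1}=T^2=\alpha\beta$ and $[\alpha,\beta]=[\beta,a_2]=[\beta,a_3]=1$;
\item $[g,s]=[g,\alpha]=[g,a_2]=[g,a_3]=1$, for $g=a_0$, $a_1$ and each $\theta_e$;
\item $[t,c]=1$, and $\theta_eC_u\theta_e^{-1}=C_{u'}$ for each rule $e=(u\to u')$;
\item $[z,t]=1$, and $[z,\theta_e]=1$ for each rule $e$;
\item $[z,C_{\omega_+}]=1$.
\end{enumerate}
For $y\in\{0,1\}^*$ put $W_y=[z,C_{\omega_y}]$.
\end{defn}

\begin{lem}\label{lem:cert}
From $x$ we can compute in logspace a certificate for $W_y=1$, where $y=U(x)$.
\end{lem}
\begin{proof}
Let $g$ be $a_0$, $a_1$ or some $\theta_e$, and let $j\notin\{0,1\}$. Write $j=2i+\epsilon$ with $\epsilon\in\{0,1\}$, and $i=2^k(2l+1)$. Relations (1) and (2) give
\[
a_j=T^ia_\epsilon T^{-i}=s^kT^{2l}a_{2+\epsilon}T^{-2l}s^{-k}=s^k\alpha^la_{2+\epsilon}\alpha^{-l}s^{-k},
\]
and $g$ commutes with $s$, $\alpha$ and $a_{2+\epsilon}$. This derivation of $[g,a_j]=1$ has $\poly(|j|)$ steps, which can be listed using counters.

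Suppose that $\omega'$ comes from $\omega$ by applying $e=(u\to u')$ at cells $0,1$. By these commutations, $X_\omega=LX_u$ and $X_{\omega'}=LX_{u'}$ for a word $L$ that commutes with $\theta_e$. So (3) gives $\theta_eC_\omega\theta_e^{-1}=C_{\omega'}$. If instead $\omega'$ is $\omega$ shifted by $\pm1$, then $t^{\pm1}C_\omega t^{\mp1}=C_{\omega'}$. In either case (4) shows that the same letter conjugates $[z,C_\omega]$ to $[z,C_{\omega'}]$.

Starting from $\omega_y$, guess the letters of $x$ from right to left, start $V$, run it until it reaches $q_+$, and erase the tape. Shift as needed, so that each rule is applied at cells $0,1$ and the last configuration is $\omega_+$. These configurations can be listed in logspace. Chaining the corresponding derivations and applying (5) gives the certificate.
\end{proof}

\begin{lem}\label{lem:extract}
From $y$ and any certificate for $W_y=1$ we can compute in logspace a word $x$ with $U(x)=y$.
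\end{lem}
\begin{proof}
The certificate expresses $W_y$ in $F$ as $\prod_iu_ir_i^{\pm1}u_i^{-1}$, where $r_i$ comes from its $i$th relator letter and $u_i$ is spelled by the diagonal letters before it. Let $\Phi$ be the free group with basis the two bits, so that $\{0,1\}^*\subset\Phi$, and write $\lambda$ for its identity. Define $\phi:F\to\Phi$ by sending $\theta_e$ to $b$ if $e$ guesses $b$, and all other generators to $\lambda$. We claim that some $\phi(u_i)^{-1}$ reduces to a word $x\in\{0,1\}^*$ with $U(x)=y$. Since free reduction and $U$ are computable in logspace, we can then output the first such word. To prove the claim we construct an action of $F$.

{\em Action on configurations.} Let $\Omega$ be the set of finitely supported functions from $\Z[1/2]\times\{0,1\}$ to $\Sigma$, and identify the cell $2i+\epsilon$ with the site $(i,\epsilon)$. Four of the generators act by permuting sites:
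\begin{itemize}
\item $t$ sends $(i,0)$ to $(i,1)$, and $(i,1)$ to $(i+1,0)$;
\item $s$ sends $(i,\epsilon)$ to $(2i,\epsilon)$;
\item $\beta$ adds $2$ to $i$ if $i\in2\Z$, and fixes the other sites;
\item $\alpha$ adds $2$ to $i$ if $i\notin2\Z$, and fixes the other sites.
\end{itemize}
The generator $a$ adds $1$ to the content of cell $0$. These five generators act on $P=\Omega\times\Phi$ through the first coordinate.

For a rule $e=(u\to u')$, let $\bar e$ be the involution of $\Omega$ that exchanges the contents $u$ and $u'$ of cells $0,1$. If $e$ guesses $b$, put
\[
\theta_e(\omega,\varepsilon)=(\bar e\omega,\ b\varepsilon b^{-j}),
\]
where $j=1$, $-1$ or $0$ according as $\omega$ has $u$, $u'$ or neither in cells $0,1$. If $e$ is a starting rule, let $\theta_e$ act as $\bar e$ when $\varepsilon=\lambda$, and trivially otherwise. For all other rules let $\theta_e$ act as $\bar e$ on the first coordinate. These are permutations of $P$ satisfying (1) and (2), and $\theta_e(u,\lambda)=(u',\lambda)$ for every rule.

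{\em Invariant sets.} Call $\omega$ {\em good for $x\in\{0,1\}^*$} if it is supported on the cells, its upper track is $\lm x\#y\rmk$ surrounded by blanks, exactly one cell carries a state, and one of the following holds:
\begin{itemize}
\item the state is $q_*$ and is on $\lm$;
\item the state belongs to $V$, and the run of $V$ from $\omega$ is never in state $q_+$.
\end{itemize}
For $\gamma\in\Phi$ let
\[
A_\gamma=\{(\omega,\varepsilon)\in P:\ \omega\text{ is good for some $x$ with }\varepsilon x=\gamma\}.
\]
For $g=t$ or $g=\theta_e$ we have
\begin{equation}\label{eq:A}
gA_\gamma=A_{\phi(g)\gamma},
\end{equation}
except possibly when $e$ is a starting rule and $\gamma\in U^{-1}(y)$. Indeed, shifts preserve goodness. Computing rules preserve it in both directions, because $V$ is deterministic. Erasing rules do not apply to good configurations. A guessing rule preserves goodness and replaces $x$ by $b^jx$, so it replaces $\varepsilon x$ by $b\varepsilon x$. A starting rule acts only when $\varepsilon=\lambda$, that is, when $x=\gamma$. It then preserves goodness in both directions unless $U(x)=y$.

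{\em Action of $F$.} Let $F$ act on the triples $(v,\gamma,\delta)$, where $v$ is a finite subset of $P$, $\gamma\in\Phi$ and $\delta\in\Z/2\Z$, by
\begin{align*}
g(v,\gamma,\delta)&=(gv,\ \phi(g)\gamma,\ \delta)\qquad(g\in Y\setminus\{c,z\}),\\
c(v,\gamma,\delta)&=(v\mathbin{\triangle}\{(0,\lambda)\},\ \gamma,\ \delta),\\
z(v,\gamma,\delta)&=(v,\ \gamma,\ \delta+|v\cap A_\gamma|).
\end{align*}
Then $C_\omega$ replaces $v$ by $v\mathbin{\triangle}\{(\omega,\lambda)\}$. The relators (1)--(3) lie in $\ker\phi$ and act trivially. The commutator $[z,C_\omega]$ fixes $v$ and $\gamma$, and changes $\delta$ exactly when $(\omega,\lambda)\in A_\gamma$. Since $\omega_+$ is not good, the relator (5) acts trivially. A relator $[z,g]$ from (4) fixes $v$ and $\gamma$, and adds
\[
|v\cap A_\gamma|+|g^{-1}v\cap A_{\phi(g)^{-1}\gamma}|
\]
to $\delta$. By \eqref{eq:A} this is even unless $\gamma\in U^{-1}(y)$. So a relator can move a triple only if the middle coordinate lies in $U^{-1}(y)$.

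Now $\omega_y$ is good for the empty word, so $W_y$ moves $o=(\emptyset,\lambda,0)$. Hence some $u_ir_i^{\pm1}u_i^{-1}$ moves $o$, and $r_i$ moves $u_i^{-1}o$. The middle coordinate of this triple is $\phi(u_i)^{-1}$, which proves the claim.
\end{proof}

\begin{thm}\label{thm:univ}
The following are equivalent:
\begin{enumerate}
\item the subgroup $M(H)$ of $F_2\times F_2$ has a logspace normal form;
\item every finitely generated linear group has a logspace normal form;
\item every logspace embeddable group has a logspace normal form;
\item every logspace computable function has a logspace canonical form.
\end{enumerate}
Moreover, $M(H)$ has a polynomial time normal form if and only if every polynomial time function has a polynomial time canonical form.
\end{thm}
\begin{proof}
Linear groups have logspace complete invariants by Lemma \ref{lem:inv}. So do logspace embeddable groups, by using the normal form of the larger group. Hence (4) implies (2) and (3). Each of these implies (1), since $F_2\times F_2$ is linear and has a logspace normal form \cite{EEO}.

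Suppose that $\nu$ is a logspace normal form function for $M(H)$. Given $x$, put $y=U(x)$ and compute a certificate for $W_y=1$ by Lemma \ref{lem:cert}. Applying $\nu$ gives another certificate. It depends only on the element $(W_y,1)$ of $M(H)$, and so only on $y$. Lemma \ref{lem:extract} now gives a word $x'$, depending only on $y$, with $U(x')=y$. Thus $U$ has a logspace canonical form, and (4) follows from Lemma \ref{lem:U}.

The same arguments prove the statement about polynomial time.
\end{proof}

\begin{cor}
The group $M(H)$ is linear and logspace embeddable, and its word problem is decidable in logspace. If it has a normal form computable in polynomial time, then $\mathsf{NP}=\mathsf{UP}$, the polynomial hierarchy collapses to $\mathsf{ZPP}^{\mathsf{NP}}$, and integers can be factored in probabilistic polynomial time.
\end{cor}
\begin{proof}
The first sentence holds because $M(H)\le F_2\times F_2$. Fortnow and Grochow \cite{FG}, building on Blass and Gurevich \cite{BG}, derive all three conclusions from the hypothesis that every polynomial time function has a polynomial time canonical form.
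\end{proof}

Finally, suppose that $\mathsf L=\mathsf{NP}$. For a logspace function $f$, the short-lex least $x'$ with $f(x')=f(x)$ can then be found in polynomial time, and so letter by letter in logspace. Hence (4) holds. This is why a counterexample to (2) or (3) cannot be given unconditionally without proving $\mathsf L\ne\mathsf{NP}$.

\end{document}
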